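\documentclass[12pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[top=1.25in, bottom=1.25in, left=1.0in, right=1.0in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{cl}{Claim}
\theoremstyle{remark}
\newtheorem*{question}{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tT}{\vartheta_T}
\newcommand{\tL}{\vartheta_L}

\title{Thinnest Coverings by Nearly Symmetric Convex Discs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The translative covering density of a convex disc $K$, denoted $\tT(K)$, is the
least density of a covering of the plane by translates of $K$. When the
translation vectors must form a lattice, the least density is denoted $\tL(K)$.
In 1950 it was proved that $\tT(K)=\tL(K)$ if $K$ is centrally symmetric, and
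the same is conjectured for every convex disc. The other classes for which this
was known are the triangles and the quarter-convex discs. Here we prove the
conjecture for a set of discs that is open in the $C^2$ topology and contains a
dense subset of the smooth centrally symmetric discs. The full conjecture
remains open.
\end{abstract}
\maketitle

\section{Introduction}

A \emph{convex disc} is a compact convex set $K\subset\R^2$ with nonempty
interior, and we write $|K|$ for its area. Suppose that the translates $x+K$,
with $x\in X$, cover the plane. The \emph{density} of this covering is $|K|$
times the number of points of $X$ per unit area. The infimum of the density over
all $X$ is denoted $\tT(K)$, and the infimum over lattices $X$ is denoted
$\tL(K)$. Clearly $\tT(K)\le\tL(K)$, and the problem is to decide whether a
covering can ever do better than the best lattice.

In 1939, Kershner~\cite{Kershner} showed that for the circle it cannot.
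L.~Fejes T\'oth~\cite{FT50} extended this in 1950 to all centrally symmetric
discs; see also Bambah and Rogers~\cite{BR52}. A year later
Rogers~\cite{Rogers51} settled the analogous problem for packings, and his
theorem needs no symmetry. So it is natural to conjecture that
\[
\tT(K)=\tL(K)\qquad\text{for every convex disc }K.
\]
This conjecture is usually attributed to Fejes T\'oth. Its history is told by
Brass, Moser, and Pach~\cite[Chapter~1]{BMP} and by Zong~\cite{Zong14}.

Without symmetry, progress has been slow. Bambah, Rogers, and
Zassenhaus~\cite{BRZ64} bounded $\tT(K)$ from below in terms of the largest
triangle in $K$. Their bound is sharp for symmetric discs, but an arbitrarily
small perturbation can make it fall short of $\tL(K)$. F\'ary~\cite{Fary} proved
in 1950 that $\tL=3/2$ for a triangle, and sixty years passed before
Januszewski~\cite{Jan10} proved that also $\tT=3/2$. In 2015, Sriamorn and
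Xue~\cite{SX15} proved the conjecture for the \emph{quarter-convex} discs. These
are the affine images of regions under the graph of a concave nonincreasing
function, and they include all convex quadrilaterals. Each of these classes is
defined by an exact geometric condition, which a typical perturbation destroys.
As far as we know, the conjecture had not been proved on any open set of discs.

In this paper we prove it on such a set. We show that if $K_0$ is smooth and
centrally symmetric, and its largest inscribed triangles are nondegenerate
maxima, then $\tT(K)=\tL(K)$ for \emph{every} disc $K$ that is close enough to
$K_0$ in the $C^2$ topology (Theorem~\ref{main}). The nondegeneracy condition
holds for a dense set of symmetric discs. We do not settle the conjecture in
general, and our theorem does not reach a full neighborhood of the circle.

\section{A First Lower Bound}
\label{first}

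In this section we turn the problem into one about triangulations, and we solve
it when every vertex has degree 6. A disc is \emph{smooth} if its boundary is
$C^2$ with positive curvature. A triangle \emph{fits} in $K$ if some translate
of it lies in $K$. Let $t(K)$ be the largest area of a triangle that fits in
$K$. Let $s(K)$ be the largest area of a triangle $\Delta$ such that both
$\Delta$ and $-\Delta$ fit in $K$. The next two lemmas are classical
\cite{Fary,BRZ64}.

\begin{lem}
\label{lattice}
Every convex disc $K$ contains a centrally symmetric hexagon or parallelogram of
area at least $2s(K)$. Hence $\tL(K)\le |K|/(2s(K))$.
\end{lem}
\begin{proof}
Suppose that $K$ contains translates of $\Delta$ and $-\Delta$. For a suitable
origin, their vertices are $b_1,b_2,b_3$ and $-b_1,-b_2,-b_3$. Let $H$ be the
convex hull of these six points. If $H$ is a hexagon, then
\[
|H|=|b_1\times b_2|+|b_2\times b_3|+|b_3\times b_1|\ge 2|\Delta|.
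\]
Otherwise $H$ is a parallelogram containing a translate of $\Delta$, and again
$|H|\ge2|\Delta|$. In both cases $H$ tiles the plane by lattice translates.
\end{proof}

For lower bounds it is enough to consider periodic coverings, since we can
repeat the part of any covering that meets a large square. Also
$\tT(-K)=\tT(K)$, and we save some signs by covering with translates of $-K$.

\begin{lem}
\label{delaunay}
Let $K$ be smooth, and let $X$ be a discrete periodic set such that the discs
$x-K$, with $x\in X$, cover the plane. Then the plane has a triangulation with
vertex set $X$, and with the same periods, in which every triangle fits in $K$.
\end{lem}
\begin{proof}
We use the Delaunay triangulation for the convex distance function of
$K$~\cite{CD85}, and we recall its construction. A homothet $z+rK$, with $r>0$,
is \emph{empty} if its interior misses $X$. Every translate of $K$ contains a
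point of $X$, so an empty homothet has $r\le 1$. When an empty homothet has at
least three points of $X$ on its boundary, we call their convex hull a
\emph{cell}. Inflating an empty homothet shows that cells exist.

The boundaries of two distinct homothets meet in at most two points. So two
cells meet, if at all, in a common vertex or edge. The homothets whose
boundaries pass through the ends of a given edge form a one-parameter family,
which is nested on each side of the edge and tends to a half-plane in each
direction. By moving along this family until we meet a new point of $X$, we find
a cell on the other side of the edge. Thus the cells tile the plane. We finish
by splitting them into triangles, periodically.
\end{proof}

If $X$ has $n$ points per period, then by Euler's formula the triangulation has
$2n$ triangles per period. So if their average area is $\bar a$, the covering
has density $|K|/(2\bar a)$. The trivial inequality $\bar a\le t(K)$ now gives
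the bound of Bambah, Rogers, and Zassenhaus,
\[
\tT(K)\ge \frac{|K|}{2t(K)}.
\]
When $K$ is centrally symmetric, $t(K)=s(K)$, and the conjecture follows from
Lemma~\ref{lattice}. In general $t(K)$ exceeds $s(K)$, so individual triangles
can be too big. To prove the conjecture for $K$, it suffices to show that every
periodic triangulation whose triangles fit in $K$ satisfies
\begin{equation}
\label{goal}
\bar a\le s(K).
\end{equation}
When the triangulation is combinatorially regular, averaging does the job.

\begin{thm}
\label{six}
Let $K$ be any convex disc. If every triangle of a periodic triangulation fits
in $K$, and every vertex has degree $6$, then $\bar a\le s(K)$.
\end{thm}
\begin{proof}
The triangulation is isomorphic to that of the triangular lattice, so we can
index its vertices as $x(m)$, with $m\in\Z^2$. Each nonzero period acts as an
orientation-preserving automorphism of infinite order, and hence as a
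translation of $\Z^2$. So there are a subgroup $\Gamma\subseteq\Z^2$ of index
$n$ and a linear map $B$ with $x(m+\gamma)=x(m)+B\gamma$ for all
$\gamma\in\Gamma$. A period has area $n|\det B|$, so $\bar a=\frac12|\det B|$.

For each $u\in\Z^2$, the average of $x(m+u)-x(m)$ over $m\in\Z^2/\Gamma$ is
$Bu$. Take the $n$ triangles that come from translates of one face of the
triangular lattice, move each into $K$, and average corresponding vertices. By
convexity, we get a triangle $\Delta\subseteq K$ of area $\frac12|\det B|$. In
the same way, the other $n$ triangles give a translate of $-\Delta$ in $K$.
\end{proof}

\section{An Improved Lower Bound}
\label{improved}

\subsection{Good and Bad Triangles}

Theorem~\ref{six} says nothing about a triangulation with even a few vertices of
other degrees. Its proof averages over the whole plane, and it gives no way to
measure what a defect might gain. In this section we replace the averaging by a
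local exchange of area between adjacent triangles. We begin with the discs to
which this applies.

A triangle in $K_0$ is \emph{largest} if it has area $t(K_0)$. When $K_0$ is
smooth, each vertex of a largest triangle lies on the boundary, and the tangent
there is parallel to the opposite side. We call a smooth disc $K_0$
\emph{balanced} if the negative of every largest triangle also fits in $K_0$.
Every smooth centrally symmetric disc is balanced. We call $K_0$
\emph{nondegenerate} if the area of an inscribed triangle, as a function of the
positions of its three vertices on the boundary, has negative definite Hessian
at every largest triangle. In that case the largest triangles are isolated, so
there are finitely many.

For the rest of this section we fix a smooth, balanced, nondegenerate disc
$K_0$, with the origin in its interior, and we let $a_0=t(K_0)$. Neighborhoods
of $K_0$, and limits as $K\to K_0$, refer to the $C^2$ norm of the radial
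function. All discs near $K_0$ are smooth. Since $K_0$ is balanced, both $t(K)$
and $s(K)$ tend to $a_0$.

We describe a triangle, up to translation, by its three edge vectors taken
counterclockwise. These form a point of the 4-dimensional space
\[
V=\{e=(e_1,e_2,e_3)\in(\R^2)^3: e_1+e_2+e_3=0\},
\]
and the area of the triangle is $a(e)=\frac12e_1\times e_2$. Up to translation,
the largest triangles of $K_0$ come in pairs, with edges $f$ and $-f$. We choose
one such $f$ from each pair, and call it a \emph{type}.

Fix a small $\delta>0$. A triangle is \emph{good} if its edges, in some cyclic
order, are $\sigma e$, where $\sigma=\pm1$ and $|e-f|\le\delta$ for a type $f$.
We call $\sigma$ its \emph{sign} and $e$ its \emph{code}. All other triangles
are \emph{bad}.

\begin{lem}
\label{adjacent}
If $\delta$ is small enough, then each good triangle has a unique type, sign,
and code. Two good triangles on opposite sides of a common edge have the same
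type and opposite signs. The common edge has the same index $i$ in both, and
their codes have the same entry $e_i$.
\end{lem}
\begin{proof}
A largest triangle of $K_0$ is determined by any one of its edge vectors, say
$v$. Indeed, the opposite vertex must be the unique point of $K_0$ that lies
farthest to the left of $v$. Further, $K_0$ has at most two chords equal to $v$,
and the edge must be the one farther from that vertex. So the vectors
$\pm f_i$, taken over all types $f$ and indices $i$, are distinct. Choose
$\delta$ less than half the least distance between them. Now each edge vector of
a good triangle determines its type, its sign, and the index of that edge. The
lemma follows, since two adjacent triangles traverse their common edge in
opposite directions.
\end{proof}

Our plan is as follows. For $K$ near $K_0$, a bad triangle has area well below
$s(K)$. A good triangle can have area slightly above $s(K)$, but then it passes
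the excess across its edges to triangles of the opposite sign. This exchange
breaks down next to a bad triangle. The amounts exchanged need not become small
as $K\to K_0$, so we cannot just ask the bad triangle to pay for the damage.
Instead, we turn the exchange off gradually, over a long distance.

Sorting cells into good ones and defects is a standard step in proofs of
crystallization; see Theil~\cite{Theil}. The gradual cutoff is the logarithmic
one familiar from proofs of the Mermin--Wagner theorem; see Dobrushin and
Shlosman~\cite{DS75}.

\subsection{Local Result}

The next lemma tells us how much to send across each edge. Its main point is
that the condition ``$\Delta$ fits in $K$'' can be written, to second order, as
a sum of three terms with one for each edge.

\begin{lem}
\label{local}
For every sufficiently small $\delta>0$, there are constants $c,C>0$ and a
neighborhood of $K_0$ with the following property. For each $K$ in the
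neighborhood and each type $f$, there are a point $e^*\in V$ and functions
$\varphi_1,\varphi_2,\varphi_3:\R^2\to\R$ such that every good triangle $\Delta$
of type $f$ that fits in $K$ satisfies
\begin{equation}
\label{localineq}
|\Delta|\le s(K)-c|e-e^*|^2-\sigma\sum_{i=1}^3\varphi_i(e_i)
\qquad\text{and}\qquad |\varphi_i(e_i)|\le C|e-e^*|,
\end{equation}
where $\sigma$ and $e$ are the sign and code of $\Delta$.
\end{lem}
\begin{proof}
There are finitely many types, so we may fix $f$. For $e$ near $f$, let
$\rho_\pm(e)$ be the least $\rho$ such that the triangle with edges $e$ fits in
$\pm\rho K$. A good triangle fits in $K$ exactly when $\rho_\sigma(e)\le1$. A
superscript $0$ will mean that $K=K_0$. Because $K_0$ is balanced, $f$ is a
nondegenerate largest triangle of both $K_0$ and $-K_0$.

First we check that $\rho_\pm$ is $C^2$. Let $p$ be the gauge function of
$\pm K$, and let $v_1,v_2,v_3$ be the vertices of the triangle. Consider the
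equations
\begin{equation}
\label{ift}
p(v_j-z)=\rho\qquad(j=1,2,3)
\end{equation}
in the unknowns $z\in\R^2$ and $\rho\in\R$. For $K=K_0$ and $e=f$ they have a
solution with $\rho=1$, at which the three gradients of $p$ are perpendicular to
the three sides. So these gradients span $\R^2$, and some positive combination
of them is zero. It follows that the Jacobian of \eqref{ift} is invertible. The
gradients keep both properties under small perturbations. So, by the convexity
of $p$, the nearby solution minimizes $\max_jp(v_j-z)$, and thus
$\rho=\rho_\pm(e)$. By the implicit function theorem, $\rho_\pm$ is $C^2$ on a
fixed ball around $f$, and there it tends to $\rho^0_\pm$ in $C^2$ as
$K\to K_0$.

Next we expand $\rho_+^0$ to second order. We identify the plane with
$\mathbb C$, and apply an affine map that takes the vertices of the largest
triangle to the cube roots of unity $u_1,u_2,u_3$, in counterclockwise order.
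The tangent to the disc at $u_j$ is now perpendicular to $u_j$. Let $\kappa_j$
be the curvature there. Each nearby triangle has a unique translate with
vertices
\[
v_j=u_j(1+r+\mathrm{i}\tau_j)\qquad(j=1,2,3),
\]
where $r$ and the $\tau_j$ are real. These four numbers are linear coordinates
for $e-f$. Below, indices are taken modulo 3, and $o_2$ denotes a term that is
$o(|e-f|^2)$. The shoelace formula gives
\[
\frac{a}{a_0}=(1+r)^2+\frac13\sum_j\tau_j\tau_{j+1}.
\]
With the gauge taken about the new origin, we have
$p(v_j)=1+r+\frac12\kappa_j\tau_j^2+o_2$. To first order these three values
agree, so the solution $z$ of \eqref{ift} is $O(|e-f|^2)$. Hence
$p(v_j-z)=p(v_j)-\langle u_j,z\rangle+o_2$. Averaging over $j$, and using
$\sum_j u_j=0$, we get
\[
\rho^0_+=1+r+\frac16\sum_j\kappa_j\tau_j^2+o_2.
\]
Let $M_+=\frac12(\kappa_1+\kappa_2+\kappa_3)$, and for every $K$ near $K_0$
define
\[
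G_+=(\rho_+-1)+M_+(\rho_+-1)^2.
\]
Near $f$, the function $G_+$ has the same sign as $\rho_+-1$. Its expansion for
$K_0$ is
\[
G_+^0=r+q_++o_2,\qquad\text{where}\qquad
q_+=\frac1{12}\sum_j\kappa_j
\left((\tau_j+\sqrt3\,r)^2+(\tau_j-\sqrt3\,r)^2\right).
\]
We need two facts about this expansion.

\smallskip
\noindent(a) \emph{The quadratic form $q_+$ is a sum of three forms, each
depending on only one edge.} To see this, we compute
\[
v_{j+1}-v_j=u_j\exp(\pi\mathrm{i}/3)\left(\mathrm{i}\sqrt3(1+r)
+\frac{\mathrm{i}}2(\tau_{j+1}-\tau_j)-\frac{\sqrt3}2(\tau_j+\tau_{j+1})\right).
\]
So the change in this edge linearly determines both $\tau_j+\tau_{j+1}$ and
$2\sqrt3\,r+\tau_{j+1}-\tau_j$. Hence it determines $\tau_{j+1}+\sqrt3\,r$ and
$\tau_j-\sqrt3\,r$, and the three edges account for all six squares in $q_+$.

\smallskip
\noindent(b) \emph{At $f$, the function $a-2a_0G_+^0$ has zero gradient and
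negative definite Hessian.} Indeed,
\[
\frac a{a_0}-2G_+^0=1+Q(\tau)+(1-\kappa_1-\kappa_2-\kappa_3)r^2+o_2,
\]
where
\begin{equation}
\label{Q}
Q(\tau)=\frac13\sum_j\left(\tau_j\tau_{j+1}-\kappa_j\tau_j^2\right).
\end{equation}
On inscribed triangles we have $G_+^0=0$ and $r=O(|\tau|^2)$, and the $\tau_j$
give, to first order, the positions of the vertices along the boundary. So $Q$
is the second-order term of $a/a_0$ on inscribed triangles, which is negative
definite by hypothesis. Now $Q(1,1,1)<0$ gives $\kappa_1+\kappa_2+\kappa_3>3$,
so the coefficient of $r^2$ is also negative.

\smallskip
The same computation for $-K_0$ gives $M_-$, $G_-$, and $q_-$, which also
satisfy (a) and (b). Both facts are unaffected by the affine map, so we return
to the original coordinates. By (b), we can choose $c>0$ such that the
second-order terms of both functions $a-2a_0G^0_\pm$ are at most $-4c|e-f|^2$.

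Now we turn to $K$. Let $B$ be the closed ball of radius $\delta$ around $f$.
Choose $e^*\in B$ to maximize $a$ subject to $G_+\le0$ and $G_-\le0$. Then
$a(e^*)\le s(K)$. As $K\to K_0$, the point $(1-o(1))f$ is feasible. So every
limit of $e^*$ is a largest triangle of $K_0$ in $B$, which means that
$e^*\to f$. Thus $e^*$ is interior to $B$. Shrinking the triangle strictly
decreases both $G_+$ and $G_-$, so the Karush--Kuhn--Tucker conditions hold at
$e^*$. That is, there are $\lambda_+,\lambda_-\ge0$ with
\[
\nabla a(e^*)=\lambda_+\nabla G_+(e^*)+\lambda_-\nabla G_-(e^*)
\qquad\text{and}\qquad \lambda_+G_+(e^*)=\lambda_-G_-(e^*)=0.
\]
By (b), both $\nabla G_+(e^*)$ and $\nabla G_-(e^*)$ tend to the nonzero vector
$\nabla a(f)/(2a_0)$. Hence $\lambda_++\lambda_-\to2a_0$. Define
\[
L=a-\lambda_+G_+-\lambda_-G_-\qquad\text{and}\qquad J=\lambda_+G_+-\lambda_-G_-.
\]
We have $L(e^*)\le s(K)$, $\nabla L(e^*)=0$, and $J(e^*)=0$.

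By choosing first $\delta$ and then the neighborhood of $K_0$, we can make the
Hessian of $G_\pm$, throughout $B$, as close as we like to that of $G^0_\pm$ at
$f$. The Hessian of $L$ is then close to a convex combination of the two
Hessians in (b). So, for $e\in B$ and $x=e-e^*$, Taylor's theorem gives
\begin{gather*}
L(e)\le s(K)-2c|x|^2,\\
\left|J(e)-\Phi(x)\right|\le c|x|^2,\qquad\text{where}\quad
\Phi(x)=\langle\nabla J(e^*),x\rangle+\lambda_+q_+(x)-\lambda_-q_-(x).
\end{gather*}
Every linear form on $V$ is a linear function of $x_1$ plus a linear function of
$x_2$. Together with (a), this lets us write $\Phi(x)=\sum_i\varphi_i(e_i)$,
where $\varphi_i$ is a polynomial in $e_i-e_i^*$ of degree at most 2, with no
constant term and with coefficients bounded independently of $K$. Hence
$|\varphi_i(e_i)|\le C|x|$ on $B$, for some constant $C$.

Finally, suppose that a good triangle $\Delta$, with sign $\sigma$ and code $e$,
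fits in $K$. Then $G_\sigma(e)\le0$, so
\[
|\Delta|\le a(e)-2\lambda_\sigma G_\sigma(e)=L(e)-\sigma J(e)
\le s(K)-c|x|^2-\sigma\Phi(x).\qedhere
\]
\end{proof}

\subsection{Discharging Result}

We now have what we need to prove our main result.

\begin{thm}
\label{main}
Let $K_0$ be a smooth, balanced, nondegenerate convex disc. Then every convex
disc $K$ in some $C^2$ neighborhood of $K_0$ satisfies
\[
\tT(K)=\tL(K)=\frac{|K|}{2s(K)}.
\]
\end{thm}

\begin{proof}
By Section~\ref{first}, it suffices to prove \eqref{goal} for each periodic
triangulation whose triangles fit in $K$. We give each triangle $\Delta$ the
initial charge $|\Delta|-s(K)$. We will move charge, in a periodic way, until
every triangle has charge at most 0. This preserves the total charge per period,
so it proves \eqref{goal}.

We start by fixing our constants. Choose $\delta$ small enough for
Lemmas~\ref{adjacent} and~\ref{local}, and also so that each good triangle has
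area at least $a_0/2$. Let $c$ and $C$ be as in Lemma~\ref{local}. Let $D$ bound
the diameter of every $K$ near $K_0$, and put
\[
C_1=\frac{8\pi D^2}{a_0}\qquad\text{and}\qquad C_2=\frac{3C^2}{4c}.
\]
Consider a sequence of triangles that fit in discs tending to $K_0$, and whose
areas tend to $a_0$. Up to translation, each of its limits is a largest triangle
of $K_0$, so its terms are eventually good. Hence there is an $\eta>0$ such
that, for all $K$ near $K_0$, every bad triangle has initial charge at most
$-\eta$. Choose an integer $R\ge2$, and then $\varepsilon>0$, with
\begin{equation}
\label{constants}
\frac{48C_1C_2(1+\log_2R)}{(\ln R)^2}\le\frac\eta2
\qquad\text{and}\qquad C_1R^2\varepsilon\le\frac\eta2.
\end{equation}
Last, shrink the neighborhood of $K_0$ so that $t(K)-s(K)\le\varepsilon$. Now
every triangle has initial charge at most $\varepsilon$.

The \emph{distance} between two triangles is their distance in the dual graph of
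the triangulation. The \emph{level} of a triangle is its distance to the nearest
bad triangle, or $\infty$ if all triangles are good. A triangle of level $k$ has
\emph{weight}
\[
\psi=\begin{cases}
0 & \text{if }k=0,\\
\ln k/\ln R & \text{if }1\le k\le R,\\
1 & \text{if }k>R.
\end{cases}
\]
In particular, bad triangles and their neighbors have weight 0. We discharge in
two phases.

\subsubsection*{Phase 1}
\begin{enumerate}
\item[(R1)] Suppose that two good triangles, with weights $\psi$ and $\psi'$,
share their $i$th edge. The one with sign $-1$ gives $\psi\psi'\varphi_i(e_i)$
to the one with sign $+1$. (This amount may be negative. By
Lemma~\ref{adjacent}, both triangles give the same value for $\varphi_i(e_i)$.)
\end{enumerate}

\subsubsection*{Phase 2}
\begin{enumerate}
\item[(R2)] Each triangle of level $k$, with $1\le k\le R$, gives
$\varepsilon+12C_2/(k\ln R)^2$ to a bad triangle at distance $k$. We choose
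these bad triangles periodically.
\end{enumerate}

\begin{cl}
\label{cl1}
Let $\Delta$ be a good triangle with weight $\psi$, whose three neighbors have
weights $\psi_1,\psi_2,\psi_3$. After Phase 1, the charge of $\Delta$ is at most
\[
(1-\psi^2)\varepsilon+C_2\sum_{i=1}^3(\psi_i-\psi)^2.
\]
\end{cl}
\begin{proof}
If $\psi=0$, then (R1) does not change the charge of $\Delta$, and the claim
holds. So assume that $\psi>0$, which implies that all three neighbors are good.
Let $\Delta$ have sign $\sigma$ and code $e$, and write $d=|e-e^*|$. We have two
upper bounds on the initial charge, namely $\varepsilon$ and the bound from
\eqref{localineq}. Combining them with coefficients $1-\psi^2$ and $\psi^2$
shows that the initial charge is at most
\[
(1-\psi^2)\varepsilon-c\psi^2d^2-\sigma\psi^2\sum_i\varphi_i(e_i).
\]
By (R1), $\Delta$ receives $\sigma\psi\sum_i\psi_i\varphi_i(e_i)$. So its new
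charge is at most
\[
(1-\psi^2)\varepsilon-c\psi^2d^2+\sum_iC\psi d\,|\psi_i-\psi|.
\]
By the AM--GM inequality, the $i$th term of the sum is at most
$\frac c3\psi^2d^2+C_2(\psi_i-\psi)^2$, and the claim follows.
\end{proof}

\begin{cl}
\label{cl2}
Each good triangle ends with charge at most $0$.
\end{cl}
\begin{proof}
Let $\Delta$ have level $k$. The levels of its neighbors differ from $k$ by at
most 1. If $k>R$, then $\Delta$ and its neighbors all have weight 1, so we are
done by Claim~\ref{cl1}. Suppose instead that $1\le k\le R$. We have
$\ln(k+1)-\ln k\le1/k$, and when $k\ge2$ we have $\ln k-\ln(k-1)\le2/k$. Also,
levels 0 and 1 have the same weight. So $|\psi_i-\psi|\le2/(k\ln R)$ for each
$i$. By Claim~\ref{cl1}, after Phase 1 the charge of $\Delta$ is at most
$\varepsilon+12C_2/(k\ln R)^2$, which is what it gives away by (R2).
\end{proof}

\begin{cl}
\label{cl3}
Each bad triangle ends with charge at most $0$.
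\end{cl}
\begin{proof}
Let $\Delta$ be bad, and fix a point of $\Delta$. Every triangle has diameter at
most $D$. So for $k\ge1$, each triangle within distance $k$ of $\Delta$ lies in
the circle of radius $(k+1)D\le2kD$ around this point. Good triangles have area
at least $a_0/2$, so at most $C_1k^2$ of them are within distance $k$ of
$\Delta$.

In particular, at most $C_1R^2$ triangles give charge to $\Delta$. For each
$j\ge0$, at most $4C_14^j$ of them have level $k$ with $2^j\le k<2^{j+1}$, and
these contribute at most $4C_1$ to the sum of $1/k^2$. At most $1+\log_2R$
values of $j$ occur. Hence $\Delta$ receives at most
\[
C_1R^2\varepsilon+\frac{12C_2}{(\ln R)^2}\cdot4C_1(1+\log_2R),
\]
which is at most $\eta$ by \eqref{constants}. Since $\Delta$ starts with charge
at most $-\eta$, and (R1) does not affect it, the claim holds.
\end{proof}

Claims~\ref{cl2} and~\ref{cl3} give \eqref{goal}, so
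$\tT(K)\ge|K|/(2s(K))$. Lemma~\ref{lattice} gives the matching upper bound on
$\tL(K)$.
\end{proof}

It remains to show that the hypothesis of Theorem~\ref{main} is often satisfied.

\begin{cor}
\label{dense}
The conjecture holds on a $C^2$-open set of smooth discs that contains a
$C^2$-dense subset of the smooth centrally symmetric discs.
\end{cor}
\begin{proof}
Let $K_1$ be smooth and symmetric about the origin, and let the vertices of one
of its largest triangles lie in directions $\theta_1,\theta_2,\theta_3$. The
tangents at these vertices are parallel to the three sides, so no two of the
vertices are antipodal. Form $K_0$ by multiplying the radial function of $K_1$
by
\[
1-\beta\prod_{j=1}^3\sin^2(\theta-\theta_j),
\]
where $\beta>0$ is small. Then $K_0$ is smooth and symmetric, and it lies in
$K_1$. The two boundaries meet only at the three vertices and their negatives.
At these points they have the same tangents, and $K_0$ has strictly larger
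curvature.

Since $t(K_0)=t(K_1)$, each largest triangle of $K_0$ is also a largest triangle
of $K_1$, and so its vertices are among these six points. For $K_1$, the form
$Q$ in \eqref{Q} is negative semidefinite at such a triangle. Increasing all
three curvatures makes it negative definite. Thus $K_0$ is nondegenerate, and
Theorem~\ref{main} applies. As $\beta\to0$, we have $K_0\to K_1$.
\end{proof}

For a concrete example, let $K_0$ have radial function
$1+\frac1{50}\cos6\theta$. This smooth disc lies in the circle of radius $1.02$,
and touches it at six equally spaced points, where it has larger curvature than
the circle. As in the proof of Corollary~\ref{dense}, it is nondegenerate. So
the conjecture holds for the disc with radial function
$1+\frac1{50}\cos6\theta+g(\theta)$, whenever $g$ is small enough in $C^2$. If
$g=\beta\cos3\theta$, with $\beta>0$, then this disc has a unique largest
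triangle, and the negative of that triangle does not fit. Thus $t(K)>s(K)$, and
the bound of Bambah, Rogers, and Zassenhaus is not sharp.

\section{Covering Variants and Open Questions}

Theorem~\ref{main} is stated for smooth discs, but it also gives many discs with
corners. Let $K$ be as in the theorem, let $H\subseteq K$ be the polygon from
Lemma~\ref{lattice}, and let $K'$ be any convex disc with
$H\subseteq K'\subseteq K$. A covering by translates of $K'$ remains a covering
when we replace $K'$ with $K$. Hence
\[
\tT(K')\ge\frac{|K'|}{2s(K)}\ge\frac{|K'|}{|H|}\ge\tL(K'),
\]
and the conjecture holds for $K'$ too.

The most obvious gap in our result is the circle. Its largest triangles can be
rotated freely, so the form $Q$ is degenerate. For a disc near the circle, the
multipliers $\lambda_+$ and $\lambda_-$ can change abruptly with the orientation
of the triangles, and a proof must show that a covering gains nothing by
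turning slowly. A geometric rigidity estimate, such as that of Friesecke, James,
and M\"uller~\cite{FJM}, may be the right tool.

\begin{question}
Does $\tT(K)=\tL(K)$ hold for every $K$ in some $C^2$ neighborhood of the
circle?
\end{question}

Our proof also depends on each defect having a definite cost, $\eta$. For a
parallelogram this fails badly. Its rows can slide past one another, and it has
optimal coverings whose triangulations have many vertices of degree other than
6. By Theorem~\ref{six}, a counterexample to the conjecture needs such vertices,
so discs near a parallelogram seem the best place to look for one.

\begin{question}
Does $\tT(K)=\tL(K)$ hold for every $K$ that is close to a square in the
Hausdorff metric?
\end{question}

\end{document}
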